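\documentclass{amsproc}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[On threshold factors of rational approximations]
{On threshold factors of rational approximations to the exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The threshold factor, or radius of absolute monotonicity, of a rational approximation to the exponential determines the step sizes for which it preserves contractivity and positivity. For every order $p\ge2$ we find the sharp asymptotics of the largest threshold factor in degree $s$, both for arbitrary poles and for a single repeated pole. The growth is quadratic. For $p=2$ the two optimal factors are asymptotic to $s^2$ and $s^2/\pi^2$, whereas the value conjectured in 1986 was $2s$. Quadratic growth is compatible with $L$-stability.
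\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a bounded linear operator on a Banach space $X$, and consider the Cauchy problem
\[
x'(t)=-Ax(t),\quad t\ge0,\qquad x(0)=x_0\in X.
\]
Suppose that the explicit Euler method is stable for some step $h>0$, that is,
\begin{equation}\label{circle}
M:=\sup_{j\ge0}\|(I-hA)^j\|<\infty .
\end{equation}
If $A$ comes from a space discretization of a partial differential equation, then $h$ is very small. One therefore turns to implicit methods, which replace $e^{-tA}$ by $r(tA)$ with a rational function $r$. How long may the step $t$ be if $r(tA)$ is to inherit the bound $M$, or the positivity of $I-hA$?

The \emph{threshold factor} $R(r)$ of a real rational function $r$ is the supremum of those $R>0$ for which $r$ has no pole in $[0,R]$ and
\[
(-1)^jr^{(j)}(z)\ge0,\qquad z\in[0,R],\quad j\ge0.
\]
(Here and below $\sup\emptyset=0$.) It is also called the radius of absolute monotonicity of $r(-z)$. If $t<R(r)h$, then $r(tA)$ is a convex combination of powers of $I-hA$. Spijker \cite{Sp} showed that, for contractivity, the factor $R(r)$ cannot be increased.

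We say that $r$ has \emph{order} $p$ if $r(z)=e^{-z}+O(z^{p+1})$ as $z\to0$. Denote
\[
R_{m,n,p}:=\sup\{R(r):\ r=P/Q\text{ has order }p,\ \deg P\le m,\ \deg Q\le n\}.
\]
Let $D_{m,n,p}$ be the same supremum over $Q$ with only real zeros, and let $B_{m,n,p}$ be the supremum over $Q(z)=(1+az)^n$, $a\in\mathbb R$. Then
\[
B_{m,n,p}\le D_{m,n,p}\le R_{m,n,p}.
\]
For $m=n=s$ the three classes correspond to singly diagonally implicit, diagonally implicit and general Runge--Kutta methods with $s$ stages, applied to linear problems. We collect the relevant known facts in one statement.

\begin{theorem}\label{survey}
The following hold.
\begin{itemize}
\item[(i)] \cite{BC} Euler's approximation $(1+z/n)^{-n}$ has infinite threshold factor, but $R(r)<\infty$ for every $r$ of order $2$.
\item[(ii)] \cite{GK} One has $B_{s,s,2}\ge2s$, the value for $s$ steps of the trapezoidal rule.
\item[(iii)] \cite{LK} There is $s$ such that $R_{s,s,2}>2s$.
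\item[(iv)] \cite{LK,AH} One has $B_{s,s,2}=2s$ for $s\le5$, and $B_{s,s,2}>2s$ for $s\ge6$.
\end{itemize}
\end{theorem}

The problem of finding the optimal factors goes back to van de Griend and Kraaijevanger \cite{GK}, who conjectured that $R_{s,s,2}=2s$. Statements (iii) and (iv) refute this conjecture but do not say what should replace it. Gottlieb et al.\ \cite[Section 2.2]{GGH} note that the counterexamples known to them exceed $2s$ only slightly. Ait-Haddou \cite[Section 6]{AH} obtains an asymptotic lower bound from a product construction and leaves the sharp growth of $B_{s,s,p}$ as an open problem. For the nonlinear analogue of the threshold factor, the SSP coefficient, the bound $2s$ is correct, as was recently proved in \cite{YZW}; see also \cite{GGH}.

In this paper we determine the growth for every order. For $p\ge2$, consider the probability measures $\mu$ on $\mathbb R$ whose first $p$ moments are those of the standard normal law. Let $\widehat\mu$ denote the Fourier transform and $|\cdot|$ Lebesgue measure, and put
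\begin{equation}\label{constants}
\Omega_p:=\inf_\mu\,\sup\{|v|:\widehat\mu(v)\ne0\},\qquad
\Lambda_p:=\frac12\inf_\mu\,\bigl|\{v:\widehat\mu(v)\ne0\}\bigr| .
\end{equation}
We prove that, as $s\to\infty$,
\begin{equation}\label{diagonal}
B_{s,s,p}\sim D_{s,s,p}\sim\frac{s^2}{\Omega_p^2},\qquad
R_{s,s,p}\sim\frac{\pi^2s^2}{\Lambda_p^2}.
\end{equation}
Both constants in \eqref{constants} are comparable to $\sqrt p$, and both equal $\pi$ for $p=2,3$. Thus
\[
B_{s,s,2}\sim B_{s,s,3}\sim s^2/\pi^2,\qquad R_{s,s,2}\sim R_{s,s,3}\sim s^2 .
\]
Formula \eqref{diagonal} is the diagonal case of Theorem \ref{main}, which is uniform in $m\ge n$. We also show that $L$-stable functions with a single pole attain quadratic growth (Theorem \ref{stable}), and that $R_{s,s,p}\le61(s+1)^2/\lfloor p/2\rfloor$ for all $s$ and $p\ge 2$ (Theorem \ref{uniform}). We do not find exact values for finite $s$, or closed forms of the constants for $p\ge4$.

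Theorems \ref{rates} and \ref{uniform} draw on the treatment of Euler's formula by Gomilko and Tomilov \cite{GT}. They view the approximation as the transform of a probability measure and bound the error in a convolution algebra by means of low moments of that measure. They then pass to generalized Stieltjes functions by superposition, and test sharpness at frequencies of order $\sqrt n$. For these two theorems we carry this scheme over to the measure on the integers attached to a finite threshold factor $R$, which takes the role of the number $n$ of Euler steps. In Theorem \ref{main}, counting the poles needed at frequencies of order $\sqrt R$ gives the upper bounds, and it indicates which measures are nearly extremal.

A probabilistic reading of Runge--Kutta methods is also used in \cite{YZW}. The two types of densities in our construction, damped trigonometric polynomials and damped squares of polynomials, come from the study of concentrated matrix-exponential laws \cite{HHT,BP1,BP2}. In particular, Battagliola and Peralta \cite{BP1} proved that the least variance of such a law with mean one and $s$ real poles is asymptotic to $\pi^2/s^2$. That is a continuous counterpart of the case $p=2$ of the first formula in \eqref{diagonal}.

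\section{Preliminaries and notations}

Throughout, $p\ge2$ and $k:=\lfloor p/2\rfloor$. We write $\widehat\mu(v)=\int e^{ivx}\mu(dx)$ and identify densities with measures. The standard normal law is denoted by $\gamma$, its moments by $\gamma_j$, and the unit circle by $\mathbb T$.

Call $R>0$ \emph{admissible} for $r$ if
\begin{equation}\label{G}
G(w):=r(R(1-w))=\sum_{j\ge0}a_jw^j,\qquad a_j\ge0,
\end{equation}
with radius of convergence greater than $1$. An admissible $R$ satisfies $R\le R(r)$. Conversely, every $R\in(0,R(r))$ is admissible, by Pringsheim's theorem, since $G$ has no pole in $[0,1]$.

The function $r$ has order $p$ if and only if $G(w)=e^{R(w-1)}+O((w-1)^{p+1})$. This means that $(a_j)$ has the same moments of orders $0,\dots,p$ as the Poisson law $\pi_j:=e^{-R}R^j/j!$. In particular, $(a_j)$ is then a probability distribution with mean $R$ and variance $R$. Since all cumulants of the Poisson law equal $R$,
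\begin{equation}\label{poisson}
\lim_{R\to\infty}\sum_{j\ge0}\pi_j\Bigl(\frac{j-R}{\sqrt R}\Bigr)^l=\gamma_l,\qquad l\ge0 .
\end{equation}

We use two classical facts.
\begin{itemize}
\item[(H)] If $z_0,\dots,z_{2k+1}$ are real and $(z_{i+j})_{i,j=0}^k$ is positive definite, then these numbers are the moments of a positive measure with exactly $2k+2$ atoms. Indeed, extend the sequence with sufficiently large even terms, so that all Hankel matrices remain positive definite, and take the Gauss quadrature with $2k+2$ nodes.
\item[(A)] (Akhiezer, see \cite[Theorem 7.5.1]{Boas}.) An entire function of exponential type at most $\Omega$ which is bounded and nonnegative on $\mathbb R$ equals $|F|^2$ on $\mathbb R$, with $F$ entire of exponential type at most $\Omega/2$.
\end{itemize}

For $E\subset\mathbb R$ and $\tau>0$, let $\#(E,\tau)$ be the number of points in $E\cap\tau\mathbb Z$.

\begin{lemma}\label{count}
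If $E$ is a Borel set of finite measure, then $\liminf_{\tau\to0}\tau\#(E,\tau)\le|E|$. If $E$ is compact, the same holds with $\limsup$.
\end{lemma}

\begin{proof}
The function $y\sum_{j>y}j^{-2}$ is bounded on $(0,\infty)$ and tends to $1$ at infinity. Hence, as $\delta\to0$,
\[
\frac1\delta\int_0^\delta\tau\,\#(E\setminus\{0\},\tau)\,d\tau
=\int_E\frac{|v|}{\delta}\sum_{j>|v|/\delta}\frac1{j^2}\,dv\to|E| .
\]
For the second claim, note that $\tau\#(E,\tau)$ is at most the measure of the $\tau$-neighbourhood of $E$.
\end{proof}

\section{Functional calculus}

Let $\mathcal W_R$ be the Banach algebra of functions
\[
u(z)=\sum_{j\ge0}u_j(1-z/R)^j,\qquad \|u\|:=\sum_{j\ge0}|u_j|<\infty,
\]
on the disc $|z-R|\le R$. It replaces the Hille--Phillips algebra used in \cite{GT}. If \eqref{circle} holds and $0<t\le Rh$, then $I-tA/R$ is a convex combination of $I$ and $I-hA$, so its powers are bounded by $M$. Thus $u\mapsto u(tA)$ is a homomorphism with
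\begin{equation}\label{calc}
\|u(tA)\|\le M\|u\|,\qquad u\in\mathcal W_R .
\end{equation}

\begin{lemma}\label{norm}
Let $r$ have order $2k$, let $R\ge4k$ be an admissible integer, and put $\Delta(z):=r(z)-e^{-z}$. Then
\[
\|\Delta\|\le2,\qquad \|z^{-2k}\Delta\|\le2\Bigl(\frac{e}{kR}\Bigr)^k .
\]
\end{lemma}

\begin{proof}
With $w=1-z/R$ we have $\Delta=\sum_j(a_j-\pi_j)w^j$, which gives the first bound. For $d\in\mathbb Z$ define a Laurent polynomial $S_d$ by
\[
w^d=\sum_{l=0}^{2k-1}\binom dl(w-1)^l+(w-1)^{2k}S_d(w).
\]
Then $S_0=0$ and $S_{d+1}=wS_d+\binom d{2k-1}$. The last binomial coefficient is nonnegative for $d\ge0$ and negative for $d<0$. Induction in both directions shows that $S_d$ has nonnegative coefficients. Their sum is $S_d(1)=\binom d{2k}$.

The moments of $(a_j)$ and $(\pi_j)$ agree up to order $2k$. Therefore
\[
w^{-R}(w-1)^{-2k}\Delta=\sum_j(a_j-\pi_j)S_{j-R}(w),\qquad w\in\mathbb T,
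\]
and
\[
\|(w-1)^{-2k}\Delta\|\le\sum_j(a_j+\pi_j)\binom{j-R}{2k}=2\sum_j\pi_j\binom{j-R}{2k}.
\]
The last sum is the coefficient of $y^{2k}$ in $\exp(R(y-\log(1+y)))$. Since $|y-\log(1+y)|\le|y|^2$ for $|y|\le1/2$, Cauchy's estimate on the circle $|y|^2=k/R$ bounds it by $(eR/k)^k$. It remains to divide by $R^{2k}$.
\end{proof}

Let $\mathcal S_{2k}$ be the class of generalized Stieltjes functions
\[
f(z)=a+\int_{[0,\infty)}\frac{\nu(d\tau)}{(z+\tau)^{2k}},
\]
where $a\ge0$, $\nu$ is a positive measure and $f(1)<\infty$. It contains $z^{-\alpha}$ for $0<\alpha\le2k$. The superposition argument of \cite{GT} now shows that a large threshold factor forces high accuracy.

\begin{theorem}\label{rates}
Under the assumptions of Lemma \ref{norm},
\[
\|f\Delta\|\le2\cdot25^kf(\sqrt{kR}),\qquad f\in\mathcal S_{2k}.
\]
In particular, if \eqref{circle} holds, $0<t\le Rh$ and $0<\alpha\le2k$, then $\|r(tA)\|\le M$ and
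\[
\|r(tA)x-e^{-tA}x\|\le2\cdot25^kM\Bigl(\frac t{\sqrt{kR}}\Bigr)^\alpha\|A^\alpha x\|,\qquad x\in X .
\]
\end{theorem}

\begin{proof}
For $\tau>0$ one has $\|(z+\tau)^{-1}\|=1/\tau$ and $\|z(z+\tau)^{-1}\|\le2$. By Lemma \ref{norm}, for $\tau\ge0$,
\[
\|(z+\tau)^{-2k}\Delta\|\le2\min\Bigl\{\frac1\tau,\frac{2\sqrt e}{\sqrt{kR}}\Bigr\}^{2k}
\le\frac{2\cdot25^k}{(\sqrt{kR}+\tau)^{2k}} .
\]
The map $\tau\mapsto(z+\tau)^{-2k}\Delta$ is continuous on $(0,\infty)$, so it can be integrated against $\nu$ in $\mathcal W_R$. This gives the first claim. For the second, apply \eqref{calc} to $r$ and to $z^{-\alpha}\Delta$, and note that $z^\alpha\in\mathcal W_R$.
\end{proof}

\section{Band-limited measures}

The constants \eqref{constants} will arise from weak limits, in which the top moment may drop. Let $\mathcal M_k$ be the set of probability measures $\mu$ on $\mathbb R$ with
\[
\int x^j\,\mu(dx)=\gamma_j\quad(0\le j<2k),\qquad\int x^{2k}\,\mu(dx)\le\gamma_{2k}.
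\]
Our constructions, on the other hand, need very regular measures. A \emph{$k$-profile} is a function
\begin{equation}\label{profile}
g_*(x)=\sum_{i=0}^{2k+1}c_i\,g(x-y_i)
\end{equation}
with moments $\gamma_0,\dots,\gamma_{2k+1}$, where $g$ is a probability density, $\widehat g\in C_c^\infty(\mathbb R)$, all $c_i$ are positive and the real numbers $y_i$ are distinct. The set $\supp\widehat g$ will be called the \emph{spectrum} of the profile.

The next proposition connects the two classes. Its sampling step resembles Herz's argument in spectral synthesis \cite{Herz}.

\begin{proposition}\label{regular}
Let $\mu\in\mathcal M_k$, let $E:=\{\widehat\mu\ne0\}$ have finite measure, and let $\epsilon>0$. Then there is a $k$-profile whose spectrum $S$ satisfies $|S|\le|E|+\epsilon$. If $E\subset[-\Omega,\Omega]$, one can also have $S\subset[-\Omega-\epsilon,\Omega+\epsilon]$.
\end{proposition}

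\begin{proof}
For a probability measure with moments $m_j$, define numbers $z_j$ recursively by
\begin{equation}\label{deconv}
\sum_{i=0}^j\binom jim_iz_{j-i}=\gamma_j .
\end{equation}
Replace $\mu$ by its image under $x\mapsto ax$, with $a<1$ close to $1$. This replaces $E$ by $E/a$. For the new measure, $z_j=(1-a^2)^{j/2}\gamma_j$ if $j<2k$, and $z_{2k}\ge(1-a^2)^k\gamma_{2k}$. Thus $(z_{i+j})_{i,j=0}^k$ is positive definite, and it stays so under small changes of $m_1,\dots,m_{2k}$.

By (H) and \eqref{deconv}, it now suffices to approximate the first $2k$ moments of the new $\mu$ by those of a probability density $g$ with $\widehat g\in C_c^\infty$. We need $\supp\widehat g$ to lie in an arbitrarily small neighbourhood of the new $E$, and to have measure at most $|E|$ plus an arbitrarily small error.

Take $K(y)=(\sin\pi y/(\pi y))^{2k+2}|K_0(y)|^2$, where $\widehat K_0\in C_c^\infty$ and $K_0(0)=1$. Then $\widehat K$ is smooth and supported in some interval $[-b,b]$. Given $\delta>0$, choose a compact $E_0\subset E$ with $|E\setminus E_0|<\delta$. By Lemma \ref{count}, there is a sequence $\tau\to0$ with $\tau\#(E\setminus E_0,\tau)<\delta$.

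Put $T=2\pi/\tau$. The $T$-periodization of $\mu$ has as density the nonnegative trigonometric polynomial
\[
g_T(x)=\frac1T\sum_{j\tau\in E}\widehat\mu(j\tau)e^{-ij\tau x}.
\]
The Fourier transform of $K(x/T)g_T(x)$ is $\sum_j\widehat\mu(j\tau)\widehat K(T(v-j\tau))$. It is smooth and supported within distance $b/T$ of the finite set $E\cap\tau\mathbb Z$. Its support therefore has measure at most $|E_0|+o(1)+b\delta/\pi$.

For $0\le j\le2k$, the function $\Theta_j(y):=\sum_{l\in\mathbb Z}(y+l)^jK(y+l)$ is smooth and periodic. It equals $y^j+O(|y|^{j+1})$ near $0$, because $K$ vanishes to order at least $2k+2$ at the nonzero integers. Hence $|\Theta_j(y)|\le C|y|^j$ on $\mathbb R$, and dominated convergence gives
\[
\int x^jK(x/T)g_T(x)\,dx=\int T^j\Theta_j(x/T)\,\mu(dx)\to\int x^j\,\mu(dx).
\]
After normalization, $K(x/T)g_T(x)$ is the required density.
\end{proof}

Consequently, the infima in \eqref{constants} may be taken over $\mathcal M_k$, and they depend only on $k$. The following bounds are proved in the Appendix.

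\begin{lemma}\label{bounds}
One has $\pi\sqrt{(k+2)/3}\le\Lambda_p\le\Omega_p\le17\sqrt k$.
\end{lemma}

\begin{example}\label{bohman}
Let $\phi(v)=\sqrt{2/\pi}\cos v$ for $|v|\le\pi/2$, and $\phi=0$ elsewhere. Bohman's function $\phi*\phi$ (see \cite{Boh}) is supported in $[-\pi,\pi]$. It is the Fourier transform of an even density with mass $\|\phi\|_2^2=1$ and variance $\|\phi'\|_2^2=1$. Together with Lemma \ref{bounds}, this gives $\Lambda_p=\Omega_p=\pi$ for $p=2,3$.
\end{example}

The next lemma tells how far a band-limited density can be shifted and still be reproduced on the half-line by $n$ exponential terms.

\begin{lemma}\label{approx}
Let $g\ge0$, $\widehat g\in C_c^\infty$, $S=\supp\widehat g$ and $N\in\mathbb N$. Let $n\to\infty$ and $\ell=\ell_n$ with $\ell/n\to\kappa>0$. In each of the cases below there are, for large $n$, nonnegative functions $f_n$ on $[0,\infty)$ of the stated form such that
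\begin{equation}\label{conv}
\sup_{x\ge-\ell}\,(1+|x|)^N|f_n(\ell+x)-g(x)|\to0 .
\end{equation}
\begin{itemize}
\item[(i)] If $\kappa|S|<2\pi$, then $f_n$ is a linear combination of at most $n$ functions $e^{-\lambda t}$ with ${\rm Re}\,\lambda>0$. The exponents depend on $g$ only through $S$.
\item[(ii)] If $S\subset[-\Omega,\Omega]$ and $\kappa\Omega<1$, then $f_n(t)=P_n(t)e^{-\Omega t}$, where $P_n$ is a polynomial of degree less than $n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $\epsilon>0$ with $(1+\epsilon)\kappa|S|<2\pi$. Put $T=(1+\epsilon)\ell$, $\eta=(N+1)\ell^{-1}\log(1+\ell)$ and
\[
f_n(\ell+x):=e^{-\eta x}\sum_{l\in\mathbb Z}g(x-lT).
\]
The sum is a trigonometric polynomial with frequencies in $S\cap(2\pi/T)\mathbb Z$. By Lemma \ref{count}, there are at most $n$ of these for large $n$.

Since $y^{-1}\log(1+y)$ decreases, we have $e^{-\eta x}\le(1+|x|)^{N+1}$ for $|x|\le\ell$, and $e^{-\eta x}\le(1+x)^{-N-1}$ for $x\ge\ell$. As $g$ decreases rapidly, the sum is uniformly bounded, and it equals $g(x)+O(\ell^{-2N-2})$ for $|x|\le\ell$. So $f_n(\ell+x)\le C(1+|x|)^{-N-1}$ for $x\ge-\ell$. Moreover $f_n(\ell+x)\to g(x)$ locally uniformly, and \eqref{conv} follows.

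(ii) Put $\lambda=\Omega/2$. By (A) and the Paley--Wiener theorem,
\[
g=|F|^2,\qquad F(x)=\int\phi(v)e^{ivx}\,dv,\qquad\supp\phi\subset[-\lambda,\lambda].
\]
Here $\phi$ is smooth, since $|F|$ decreases rapidly.

Let $L_j$ be the Laguerre polynomials and $e_j(t):=e^{-\lambda t}L_j(2\lambda t)$. These functions form an orthogonal basis of $L^2(0,\infty)$, with $\|e_j\|_2^2=1/(2\lambda)$ and $|e_j|\le1$; see \cite[Chapters V and VII]{Sz}. The three-term recurrence then gives
\begin{equation}\label{lag}
(1+t)^q|e_j(t)|\le C_q(1+j)^q,\qquad t\ge0,\quad q\in\mathbb N .
\end{equation}
Since $\int_0^\infty e^{ivt}e_j(t)\,dt=(-1)^j(\lambda+iv)^j(\lambda-iv)^{-j-1}$, the coefficients of $F(t-\ell)$ in this basis are
\[
b_j=2\lambda(-1)^j\int\frac{\phi(v)}{\lambda-iv}\,e^{ij\Phi_j(v)}\,dv,\qquad
\Phi_j(v)=2\arctan\frac v\lambda-\frac{\ell v}j,\quad j\ge1 .
\]
For $j\ge n/2$ and $|v|\le\lambda$,
\[
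\Phi_j'(v)\ge\frac1\lambda-\frac{2\ell}n\to\frac2\Omega-2\kappa>0,
\]
and each derivative of $\Phi_j$ is bounded uniformly in $j$ and $n$. Repeated integration by parts yields $|b_j|\le C_qj^{-q}$ for every $q$, all large $n$ and all $j\ge n/2$.

Set $F_n:=\sum_{j<n/2}b_je_j$. By \eqref{lag},
\[
\sup_{t\ge0}\,(1+t)^q|F_n(t)-F(t-\ell)|=O(n^{-q}),\qquad q\in\mathbb N .
\]
Since $F$ is bounded and $1+|t-\ell|\le(1+\ell)(1+t)$, the functions $f_n:=|F_n|^2$ satisfy \eqref{conv}.
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
Let $p\ge2$. As $n\to\infty$, uniformly in $m\ge n$,
\[
\frac{B_{m,n,p}-m}{n\sqrt{B_{m,n,p}}}\to\frac1{\Omega_p},\qquad
\frac{D_{m,n,p}-m}{n\sqrt{D_{m,n,p}}}\to\frac1{\Omega_p},\qquad
\frac{R_{m,n,p}-m}{n\sqrt{R_{m,n,p}}}\to\frac\pi{\Lambda_p}.
\]
In particular, \eqref{diagonal} holds. For $p=2,3$ the limits are $1/\pi$, $1/\pi$ and $1$.
\end{theorem}

The function $(R-m)/(n\sqrt R)$ increases with $R$. So we fix $\kappa>0$, take an arbitrary sequence of pairs $m\ge n\to\infty$, and define $R$ by
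\begin{equation}\label{R}
R=m+\kappa n\sqrt R,\qquad\sigma:=\sqrt R .
\end{equation}
Note that $\sigma\ge\kappa n$. We have to show that the optimal factor is eventually at least $R$ if $\kappa$ is below the asserted limit, and eventually at most $R$ if $\kappa$ is above it. The second half is proved in Section \ref{opt}.

\begin{proof}[Proof of the lower estimates]
Let $\kappa<\pi/\Lambda_p$ or $\kappa<1/\Omega_p$. By Proposition \ref{regular}, there is a profile \eqref{profile} whose spectrum satisfies the assumption of Lemma \ref{approx}(i) or (ii), respectively. Put
\[
\ell:=\frac{R-m+n}\sigma,\qquad x_j:=\frac j\sigma-\ell=\frac{(j+m-n)-R}{\sqrt R}.
\]
Then $\ell/n\to\kappa$. Apply the lemma with $N=2k+4$ to each translate $g(\cdot-y_i)$, and call the resulting functions $f_{n,i}$. By \eqref{conv} and the convergence of Riemann sums,
\[
\frac1\sigma\sum_{j\ge0}x_j^l\,f_{n,i}(j/\sigma)\to\int x^lg(x-y_i)\,dx,\qquad0\le i,l\le2k+1 .
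\]
The integral is a monic polynomial of degree $l$ evaluated at $y_i$, so the limit matrix is invertible. In view of \eqref{poisson}, for large $n$ there are numbers $c_{n,i}\to c_i$ such that
\begin{equation}\label{weights}
\omega_j:=\frac1\sigma\sum_{i=0}^{2k+1}c_{n,i}f_{n,i}(j/\sigma)
\end{equation}
satisfy
\[
\sum_{j\ge0}\omega_jx_j^l=\sum_{j\ge0}\pi_j\Bigl(\frac{j-R}{\sqrt R}\Bigr)^l,\qquad0\le l\le2k+1 .
\]
Since $c_i>0$, eventually all $\omega_j$ are nonnegative. Define
\begin{equation}\label{construct}
G(w):=w^{m-n}\sum_{j\ge0}\omega_jw^j,\qquad r(z):=G(1-z/R).
\end{equation}

In case (i) the series is a sum of at most $n$ fractions $C/(1-e^{-\lambda/\sigma}w)$. In case (ii) it is a polynomial of degree less than $n$ divided by $(1-e^{-\Omega/\sigma}w)^n$. In both cases the poles lie outside the closed unit disc. Thus $r$ is a real rational function of the required form, it has order $2k+1\ge p$, and $R$ is admissible for it.
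\end{proof}

Recall that $r$ is \emph{$L$-stable} if $|r(z)|\le1$ for ${\rm Re}\,z\ge0$ and $r(\infty)=0$. This requirement costs at most a constant factor.

\begin{theorem}\label{stable}
For every $p\ge2$ there is $c>0$ such that, for all large $n$, there exists an $L$-stable function $r(z)=P(z)(1+az)^{-n}$ of order $p$ with $a>0$ and $R(r)\ge cn^2$.
\end{theorem}

\begin{proof}
Increasing $p$, we may assume that $k$ is even. We first find a $k$-profile and $\delta>0$ with
\begin{equation}\label{sub}
|e^{v^2/2}\widehat g_*(v)|\le\exp(-\delta v^{2k+2}),\qquad v\in\mathbb R .
\end{equation}
Start from any $k$-profile, with spectrum in $[-\Omega_0,\Omega_0]$, say. It satisfies $|e^{v^2/2}\widehat g_*(v)|\le1+Cv^{2k+2}$. Put
\[
\theta(v):=\bigl(1-(v/\Omega_0)^{2k+2}\bigr)^J,\qquad J\in\mathbb N,\quad J>C\Omega_0^{2k+2}.
\]
The inverse Fourier transform of $\theta(v)e^{-b^2v^2/2}$ is the centred normal density of variance $b^2$ multiplied by a real polynomial in $y=x/b^2$ of the same degree as $\theta$. As $b\to\infty$, its coefficients tend to those of $\theta(iy)=(1+(y/\Omega_0)^{2k+2})^J$. For large $b$ it is therefore positive on $\mathbb R$. Convolving $g_*$ with this probability density and rescaling to variance one, we obtain a profile with \eqref{sub}.

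Let its spectrum lie in $[-\Omega,\Omega]$, and fix $\kappa\in(0,1/\Omega)$. Take $G$ and $r$ from \eqref{construct}, in case (ii), with $m=n$. Then $R\ge\kappa^2n^2$, $G(\infty)=0$, and the only pole of $G$ is $e^{\Omega/\sigma}>1$. By the maximum principle, it suffices to prove that $|G(1+iv/\sigma)|\le1$ for real $v$.

Let first $|v|\le2\Omega$. With $\xi_n(v):=\sigma\log(1+iv/\sigma)$ we have
\[
\Psi_n(v):=e^{-i\sigma v}G(1+iv/\sigma)=e^{\sigma(\xi_n(v)-iv)}\sum_{j\ge0}\omega_je^{x_j\xi_n(v)} .
\]
Here $\xi_n\to iv$ and $\sigma(\xi_n-iv)\to v^2/2$ uniformly with all derivatives, and $0\le{\rm Re}\,\xi_n\le2\Omega^2/\sigma$. For $j/\sigma\le32n/\Omega$ the factors $e^{x_j\xi_n}$ are uniformly bounded, and \eqref{conv} applies. For $t\ge32n/\Omega$, the estimate $|L_j(y)|\le e^{2\sqrt{jy}}$ and the boundedness of the coefficients $b_j$ give $f_{n,i}(t)\le Cn^2e^{-\Omega t/2}$, so the remaining terms are negligible. Hence
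\[
\Psi_n\to\Psi:=e^{v^2/2}\widehat g_*\qquad\text{in }C^{2k+2}[-2\Omega,2\Omega].
\]
As $r$ has order $2k+1$, we have $\Psi_n(v)=1+O(v^{2k+2})$. By Taylor's formula, $(1-|\Psi_n|^2)/v^{2k+2}$ converges uniformly to $(1-|\Psi|^2)/v^{2k+2}$, which has a positive lower bound by \eqref{sub}. Thus $|\Psi_n|\le1$ for large $n$.

Now let $|v|\ge2\Omega$, $w=1+iv/\sigma$ and $\vartheta=e^{-\Omega/\sigma}$. Then
\[
\Bigl|\frac{w-\vartheta}{1-\vartheta w}\Bigr|^2=1+\frac{(1-\vartheta^2)(|w|^2-1)}{|1-\vartheta w|^2}\le\frac1{\vartheta^2}.
\]
The function $G(w)(1-\vartheta w)^n(w-\vartheta)^{-n}$ is holomorphic outside the unit disc, including at infinity. Since $\vartheta^{-n}\le e^{\Omega/\kappa}$, it follows that
\[
|G(w)|\le\frac{e^{\Omega/\kappa}}{2\pi}\int_{-\pi}^\pi|G(e^{iu})|\,\frac{|w|^2-1}{|w-e^{iu}|^2}\,du .
\]
For $|u|\le\Omega/\sigma$ the kernel is at most $4$ and $|G(e^{iu})|\le1$, so this arc contributes $O(1/\sigma)$. For the other $u$, Poisson's summation formula gives $\sum_{j\in\mathbb Z}g_*(x_j)e^{iju}=0$. Setting $\omega_j=0$ for $j<0$, we obtain from \eqref{conv} and \eqref{weights} that
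\[
|G(e^{iu})|\le\sum_{j\in\mathbb Z}|\omega_j-\sigma^{-1}g_*(x_j)|\to0 .
\]
Hence $G(w)\to0$ uniformly for $|v|\ge2\Omega$.
\end{proof}

\begin{remark}
Evaluating such a function at $tA$ takes $n$ applications of one resolvent, as in Euler's formula. Under \eqref{circle}, it preserves the bound $M$ for steps $t$ up to a constant multiple of $n^2h$. By Theorem \ref{rates}, its error for these steps is $O((t/n)^\alpha\|A^\alpha x\|)$, $0<\alpha\le2k$. The rate for Euler's formula in \cite{GT} is $(t/\sqrt n)^\alpha$, $0<\alpha\le2$.
\end{remark}

\section{Optimality of threshold factors}\label{opt}

We need a pointwise link between the size of $G$ on $\mathbb T$ and the location of its poles. The next lemma is related to the Bernstein inequalities for rational functions \cite{BE}, and it has an additive error controlled by the variance.

Let $m\ge n$, and let $R$ be admissible for a function $r$ of order $2$ whose numerator and denominator have degrees at most $m$ and $n$. After cancellation, the function \eqref{G} takes the form
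\[
G(w)=\frac{P(w)}{\prod_{l=1}^n(1-\overline{\alpha_l}w)},\qquad\deg P\le m,\quad|\alpha_l|<1,
\]
where some $\alpha_l$ may vanish. Put
\[
\beta(u):=\sum_{l=1}^n\frac{1-|\alpha_l|^2}{|e^{iu}-\alpha_l|^2},\qquad\text{so that}\quad\int_{-\pi}^\pi\beta(u)\,du=2\pi n .
\]
If all $\alpha_l$ are real, then also
\begin{equation}\label{real}
\beta(u)\le n/|\sin u|,
\end{equation}
because $2\alpha\cos u+(1-\alpha^2)|\sin u|\le1+\alpha^2$ by the Cauchy--Schwarz inequality.

\begin{lemma}\label{poles}
For every real $u$,
\[
\bigl(R-m+n-\beta(u)\bigr)\,|G(e^{iu})|^2\le\sqrt{2R}.
\]
\end{lemma}

\begin{proof}
For $\zeta=e^{iu}$ put
\[
V(\zeta):=\overline{G(\zeta)}\,\zeta^{m-n}\prod_{l=1}^n\frac{\zeta-\alpha_l}{1-\overline{\alpha_l}\zeta}
=\frac{\zeta^m\overline{P(\zeta)}}{\prod_{l=1}^n(1-\overline{\alpha_l}\zeta)} .
\]
Then $V$ extends holomorphically to a neighbourhood of the closed unit disc, and $|V|=|G|$ on $\mathbb T$. Differentiation with respect to $u$ gives
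\begin{equation}\label{phase}
(m-n+\beta(u))|G|^2={\rm Re}\,(\zeta V'\overline V)+{\rm Re}\,(\zeta G'\overline G).
\end{equation}
Since $|V|^2$ is subharmonic,
\[
|V(\rho\zeta)|^2\le\sum_{j,l}a_ja_l\rho^{|j-l|}\zeta^{j-l},\qquad0\le\rho\le1,
\]
with equality at $\rho=1$. Comparing the derivatives at $\rho=1$, we get
\[
{\rm Re}\,(\zeta V'\overline V)\ge\sum_{j,l}\frac{|j-l|}2\,a_ja_l\zeta^{j-l}.
\]
Also ${\rm Re}\,(\zeta G'\overline G)=\sum_{j,l}\frac{j+l}2a_ja_l\zeta^{j-l}$. Hence \eqref{phase} yields
\[
(R-m+n-\beta(u))|G|^2\le\sum_{j,l}\bigl(R-\max(j,l)\bigr)a_ja_l\zeta^{j-l}.
\]
Now $(R-\max(j,l))^2\le(R-j)^2+(R-l)^2$, and $(a_j)$ has mean and variance $R$. By the Cauchy--Schwarz inequality, the last sum is at most $\sqrt{2R}$.
\end{proof}

\begin{proof}[Proof of the upper estimates in Theorem \ref{main}]
Suppose that, along a sequence $m\ge n\to\infty$, the number $R$ in \eqref{R} is admissible for functions of order $p$ with the prescribed degrees. Let $\mu_n$ put mass $a_j$ at $(j-R)/\sigma$. By \eqref{poisson}, its moments up to order $2k$ tend to those of $\gamma$. Passing to a subsequence, we may assume that $\mu_n\to\mu$ weakly. Then $\mu\in\mathcal M_k$ and $|G(e^{iv/\sigma})|\to|\widehat\mu(v)|$.

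Let $E:=\{\widehat\mu\ne0\}$. For $v\in E$ and large $n$, Lemma \ref{poles} and \eqref{R} give
\[
\frac{\beta(v/\sigma)}{n\sigma}\ge\kappa-\frac{\sqrt2}{n\,|G(e^{iv/\sigma})|^2}\to\kappa .
\]
The integral of the left-hand side over $|v|\le\pi\sigma$ equals $2\pi$. By Fatou's lemma, $\kappa|E|\le2\pi$. Proposition \ref{regular} shows that $|E|\ge2\Lambda_p$, so $\kappa\le\pi/\Lambda_p$.

If the poles are real, then \eqref{real} gives $\kappa\le1/|v|$ for $v\in E\setminus\{0\}$. So $E\subset[-1/\kappa,1/\kappa]$, and Proposition \ref{regular} gives $\kappa\le1/\Omega_p$. This completes the proof of Theorem \ref{main}.
\end{proof}

Finally, the norm estimate of Lemma \ref{norm} gives a bound in which the order may vary with the degree. By \eqref{diagonal} and Lemma \ref{bounds}, it is sharp up to an absolute constant for each $p$ and all large $s$.

\begin{theorem}\label{uniform}
For all $s\ge1$ and $p\ge2$, one has $R_{s,s,p}\le61(s+1)^2/k$.
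\end{theorem}

\begin{proof}
Suppose that some $r$ violates the bound. A rational function of degree $s$ has order at most $2s$, so $k\le s$. The integer $R:=\lfloor61(s+1)^2/k\rfloor$ is admissible, and $R\ge60.75(s+1)^2/k\ge4k$.

Put $u_0:=\sqrt{k/(6R)}$. The norm of $\mathcal W_R$ dominates point values, so for $0\le u\le u_0$ Lemma \ref{norm} gives
\[
\bigl|G(e^{iu})-e^{R(e^{iu}-1)}\bigr|\le2\Bigl(\frac{eRu^2}k\Bigr)^k\le2\Bigl(\frac e6\Bigr)^k<e^{-k/12}\le\bigl|e^{R(e^{iu}-1)}\bigr| .
\]
Hence $(-1)^j\,{\rm Re}\,G(e^{iu})>0$ whenever $R\sin u=j\pi$ and $0\le u\le u_0$. Since $u_0^2\le1/24$,
\[
R\sin u_0\ge\tfrac{143}{144}\sqrt{kR/6}>\pi(s+1).
\]
So ${\rm Re}\,G(e^{iu})$ changes sign at least $s+1$ times in $(0,\pi)$. This is impossible, because it is a polynomial in $\cos u$ of degree at most $s$ divided by a positive function.
\end{proof}

\section{Appendix}

The lower bound in Lemma \ref{bounds} rests on a quadrature formula for an arbitrary set of frequencies. The idea of applying a Borsuk--Ulam theorem to the boundary of a trigonometric moment body appears in \cite{ABF}. We use Dold's version \cite{Dold}: if a continuous map of spheres $S^a\to S^b$ commutes with free actions of a nontrivial finite group, then $a\le b$.

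\begin{lemma}\label{quad}
For any positive integers $j_1,\dots,j_N$ there is a probability measure $\nu$ on $\mathbb T$, supported on at most $N+1$ points, with $\int\zeta^{j_l}\,d\nu=0$ for all $l$.
\end{lemma}

\begin{proof}
We may assume $N\ge1$. Let $\mathcal K\subset\mathbb C^{N+1}$ be the set of vectors $(\int\zeta^j\,d\nu)_{j=1}^{N+1}$, where $\nu$ runs over the probability measures on $\mathbb T$. It is compact and convex, and $0$ is an interior point.

A supporting hyperplane at a point of $\partial\mathcal K$ gives a nonzero nonnegative trigonometric polynomial of degree at most $N+1$ that vanishes on the support of every representing measure. This polynomial has at most $N+1$ zeros. So the representing measure has at most $N+1$ atoms, and it is unique by Vandermonde's determinant. By compactness, it depends continuously on the point.

For $u$ in the unit sphere $S^{2N+1}\subset\mathbb C^{N+1}$, let $\nu_u$ represent the positive multiple of $(u_1,u_2^2,\dots,u_{N+1}^{N+1})$ lying on $\partial\mathcal K$. For $\omega\in\mathbb T$, the measure $\nu_{\omega u}$ is $\nu_u$ rotated by $\omega$. With $J=j_1\cdots j_N$, the continuous map
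\[
\Phi(u):=\Bigl(\Bigl(\int\zeta^{j_l}\,d\nu_u\Bigr)^{J/j_l}\Bigr)_{l=1}^N
\]
therefore satisfies $\Phi(\omega u)=\omega^J\Phi(u)$. If $\Phi$ had no zero, then $\Phi/|\Phi|:S^{2N+1}\to S^{2N-1}$ would commute with free actions of a cyclic group of prime order greater than $J$. This contradicts Dold's theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bounds}]
Clearly $\Lambda_p\le\Omega_p$.

\emph{The lower bound.} Let $H$ be the monic orthogonal polynomial of degree $k+1$ for $\gamma$. Its zeros $\xi_0<\dots<\xi_k$ satisfy $\sum\xi_j=0$ and $\sum\xi_j^2=k(k+1)$. If $d_0=\xi_{i+1}-\xi_i$ is the smallest gap, then
\[
k(k+1)^2=\sum_{j<l}(\xi_l-\xi_j)^2\ge d_0^2\sum_{j<l}(l-j)^2=d_0^2\,\frac{k(k+1)^2(k+2)}{12},
\]
so $d_0^2\le12/(k+2)$. It suffices to show that $|\{\widehat\mu\ne0\}|\ge4\pi/d$ whenever $\mu\in\mathcal M_k$ and $d>d_0$.

Write $H(x)=(x-\xi_i)(x-\xi_{i+1})P(x)$ and put
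\[
q:=HP-\tfrac14(d^2-d_0^2)P^2 .
\]
This monic polynomial of degree $2k$ is nonnegative outside an interval of length $d$. Since $H$ is orthogonal to $P$, we have $\int q\,d\mu\le\int q\,d\gamma<0$.

The Fourier transform of $q\mu$ is a linear combination of derivatives of $\widehat\mu\in C^{2k}$. The derivative of a $C^1$ function vanishes at all but countably many of its zeros. Hence $|\{\widehat{q\mu}\ne0\}|\le|\{\widehat\mu\ne0\}|$.

Suppose that the last measure is less than $4\pi/d$. By Lemma \ref{count}, there is $T>0$ such that the $T$-periodization of $q\mu$ is a real trigonometric polynomial with $N$ positive frequencies, where $(N+1)d<T$. This polynomial has negative mean and is nonnegative outside an arc of length $d$ in $\mathbb R/T\mathbb Z$. The measure from Lemma \ref{quad} and all its rotations integrate the polynomial to its mean. The support of this measure leaves a gap of length at least $T/(N+1)>d$. Rotating the gap over the arc, we find that the mean is nonnegative, a contradiction.

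\emph{The upper bound.} Let $\phi_0(v)=c\,e^{-v^2}$ with $c=(2/\pi)^{1/4}$, so that $\psi_0:=\phi_0*\phi_0=\widehat\gamma$. Let $\chi$ be the convolution of the indicator of $[-5\sqrt k,5\sqrt k]$ with $k$ copies of the uniform density on $[-1/\sqrt k,1/\sqrt k]$. Then $\chi=1$ for $|v|\le4\sqrt k$, $\chi=0$ for $|v|\ge6\sqrt k$, and $\|\chi^{(j)}\|_\infty\le k^{j/2}$ for $j\le k$.

Put $\phi=\chi\phi_0$ and $\psi=\phi*\phi$. Then $\psi$ is supported in $[-12\sqrt k,12\sqrt k]$. It is the Fourier transform of an even positive measure $\mu_1$ with $\int x^{2j}\,d\mu_1=\|\phi^{(j)}\|_2^2$ for $j\le k$.

Cauchy's estimate on circles of radius $\sqrt k$ and Leibniz' rule give
\[
\max\{|\phi^{(j)}(v)|,|\phi_0^{(j)}(v)|\}\le c\,(2\sqrt k)^je^{k-(|v|-\sqrt k)^2},\qquad|v|\ge4\sqrt k,\quad j\le k .
\]
Integrating the squares, we obtain
\[
\Bigl|\int x^{2j}\,d\mu_1-\gamma_{2j}\Bigr|\le(4k)^je^{-16k},\qquad j\le k .
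\]

Consider Taylor polynomials modulo $v^{2k+1}$, with the algebra norm $\|\sum t_jv^j\|_*=\sum|t_j|(2\sqrt k)^j$. We have $\|\psi-\psi_0\|_*\le e^{-12k}$ and $\|1/\psi_0\|_*\le e^{2k}$. Thus $\|\psi/\psi_0-1\|_*<1/2$, and in this algebra
\[
\frac{\psi_0}\psi=1+\sum_{j=0}^{2k}t_j(iv)^j,\qquad t_j\in\mathbb R,\quad\sum_j|t_j|(2\sqrt k)^j<1 .
\]
On polynomials of degree at most $2k$ define
\[
\mathcal L(q):=\int\Bigl(q+\sum_jt_jq^{(j)}\Bigr)\,d\gamma .
\]
If $P\ne0$ is a real polynomial of degree at most $k$, its Hermite expansion gives $\|P'\|_{L^2(\gamma)}\le\sqrt k\,\|P\|_{L^2(\gamma)}$. Hence $|\int(P^2)^{(j)}d\gamma|\le(2\sqrt k)^j\int P^2d\gamma$, and so $\mathcal L(P^2)>0$.

By (H), $\mathcal L$ is represented by a positive measure $\mu_2$ with finite support, and $\widehat\mu_2=\psi_0^2/\psi$ modulo $v^{2k+1}$. Thus $\mu_1*\mu_2$ has the same moments of orders $0,\dots,2k$ as the centred normal law of variance $2$. Its image under $x\mapsto x/\sqrt2$ belongs to $\mathcal M_k$, and the Fourier transform of this image vanishes for $|v|>12\sqrt{2k}$. By Proposition \ref{regular}, $\Omega_p\le12\sqrt{2k}<17\sqrt k$.
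\end{proof}

\end{document}
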